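\documentclass[11pt, a4paper]{article}

\usepackage{amsthm, amsmath, amssymb, booktabs}
\usepackage[margin = 2.5cm]{geometry}
\def\diag{\mathop{\rm diag}}
\def\vol{\mathop{\rm vol}}
\def\pr{\mathop{\rm pr}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Minimax regret, Jeffreys volume and the limits of \\ their computation in binary regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The complexity of a binary regression model can be measured by its
  minimax regret, by its minimax redundancy, or by the logarithm of the
  normalizing constant of its Jeffreys prior. The question of whether
  these quantities can be approximated efficiently for a given model
  matrix is answered here in two parts. First, all three are shown to
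  lie between $H/2$ and $H$, up to a small multiple of the number $p$
  of parameters. The entropy $H$ depends only on which rows of the
  model matrix are linearly independent, and is computable in
  polynomial time. The bounds hold for every full-rank design and all
  the usual link functions, and both ends are attained up to $O(p)$.
  Second, for logistic regression it is shown to be NP-hard to
  approximate any of the three quantities within some fixed factor
  greater than one. With $n$ observations, even an additive error of
  $\varepsilon p\log(n/p)$ is NP-hard to achieve, for an absolute
  constant $\varepsilon > 0$. Each quantity thus admits a
  constant-factor approximation but, unless ${\rm P} = {\rm NP}$, no
  approximation scheme. Consequences for normalized maximum likelihood
  and for likelihood-ratio confidence regions are given. \\
  \noindent {Keywords: \textit{logit}; \textit{minimum description
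      length}; \textit{normalized maximum likelihood};
    \textit{Shtarkov sum}; \textit{Fisher information};
    \textit{leverage}; \textit{matroid}; \textit{inapproximability}}
\end{abstract}

\section{Introduction}

Model selection by minimum description length, and sequential
prediction under logarithmic loss, both rest on a numerical measure of
how many different distributions a model can express. Let
$Y_1, \ldots, Y_n$ be independent binary responses with
\begin{equation}
  \label{model}
  \pr(Y_i = 1) = G(x_i^\top \beta) \quad (i = 1, \ldots, n) \, ,
\end{equation}
where $\beta$ ranges over $\R^p$. The $n \times p$ model matrix $X$,
with rows $x_1^\top, \ldots, x_n^\top$, is taken to have rank $p$ and
no zero row. The function $G$ is a distribution function with a
continuous, everywhere positive density $g$; logistic regression has
$G(\eta) = e^\eta/(1 + e^\eta)$. Write $f_\beta(y)$ for the probability
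of $y \in \{0, 1\}^n$ under~(\ref{model}).

Three such measures are in common use. The minimax regret is
\begin{equation}
  \label{regret}
  R(X) = \min_{m} \max_{y} \log \frac{\sup_\beta f_\beta(y)}{m(y)}
  = \log \sum_{y} \sup_\beta f_\beta(y) \, ,
\end{equation}
where the minimum is over probability distributions $m$ on
$\{0, 1\}^n$. It is attained by the normalized maximum likelihood
distribution $m^*(y) = e^{-R(X)} \sup_\beta f_\beta(y)$ (Shtarkov,
1987). The minimax redundancy $C(X)$ is the corresponding quantity for
Kullback--Leibler risk. It equals the supremum, over priors, of the
mutual information between $\beta$ and $Y$ (Haussler, 1997), and
$C(X) \le R(X)$. The third measure is the logarithm of the Jeffreys
volume
\begin{equation}
  \label{volume}
  J(X) = \int_{\R^p} \left| X^\top W(\beta) X \right|^{1/2} d\beta \, ,
\end{equation}
where
$W(\beta) = \diag\{\omega(x_1^\top\beta), \ldots,
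\omega(x_n^\top\beta)\}$ and $\omega = g^2/\{G(1 - G)\}$.

For regular models of fixed dimension, Clarke \& Barron (1994) and
Rissanen (1996) showed that the three measures agree asymptotically, up
to explicit multiples of $p$. Jacquet et al.\ (2021) obtained
expansions of that kind for logistic regression with categorical
covariates. Finite-sample work has concentrated on the worst design,
for which the regret is of order $p\log(en/p)$; see Qian et al.\ (2024)
and, especially, Chardon et al.\ (2026), who also give lower bounds for
particular designs. Ibrahim \& Laud (1991) showed that $J(X)$ is
finite, and Dowty (2014) proved for logistic regression that
$\pi^p \le J(X) \le \binom{n}{p}\pi^p$.

A user of these measures, though, needs their value for the design at
hand. Example~\ref{blocks} shows that even the leading term is not
determined by $n$ and $p$.

\begin{example}
  \label{blocks}
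  Consider a logistic regression with $n = Kp$, in which each parameter
  $\beta_j$ enters $K$ observations of its own. If all $K$ linear
  predictors equal $\beta_j$, then $C$, $R$ and $\log J$ are all
  $(p/2)\log K + O(p)$, in agreement with the asymptotic theory. If
  instead the linear predictors are
  $t\beta_j, t^2\beta_j, \ldots, t^K\beta_j$, with $t$ large enough,
  then all three are $p\log K + O(p)$. Details are in
  Section~\ref{pf:example}.
\end{example}

Direct evaluation is not an option: (\ref{regret}) is a sum of $2^n$
maximized likelihoods, and (\ref{volume}) is a $p$-dimensional integral
whose integrand need not be log-concave. The difficulty of computing
the regret is a long-standing obstacle to the use of normalized maximum
likelihood (Gr\"unwald, 2007). Efficient algorithms exist for special
families such as the multinomial (Kontkanen \& Myllym\"aki, 2007), and
Chen et al.\ (2008) use importance sampling for computations under the
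Jeffreys prior. For a general design, however, it appears to have been
open whether any of the three measures can be approximated in
polynomial time, either to arbitrary relative accuracy or just to
within a constant factor.

This paper shows that the second is possible and, unless
${\rm P} = {\rm NP}$, that the first is not. Section~\ref{approx}
brackets the three measures by a single computable entropy, for every
design and link function. Section~\ref{hard} constructs logistic
regressions whose complexity encodes the independence number of a
graph. All proofs are in the Supplementary Material at the end of the
paper.

\section{Approximation}
\label{approx}

\subsection{Preamble}

Call $B \subseteq \{1, \ldots, n\}$ a basis if the submatrix $X_B$
formed by the rows in $B$ is square and nonsingular. Let $b(X)$ be the
number of bases, and let $\mathcal{P} \subset \R^n$ be the convex hull
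of their indicator vectors. Define
\begin{equation}
  \label{entropy}
  H(X) = \max_{q \in \mathcal{P}} \sum_{i = 1}^n q_i \log(1/q_i) \, .
\end{equation}
The points in the relative interior of $\mathcal{P}$ are the vectors of
leverages that can be produced by giving positive weights to the
observations. So $H(X)$ measures how evenly the total leverage $p$ can
be spread, and $0 \le H(X) \le p\log(n/p)$. Entropy programs over
$\mathcal{P}$ were used by Anari et al.\ (2021) to approximate the
number of bases of a matroid.

\subsection{Regret and redundancy}

\begin{theorem}
  \label{th:regret}
  Let $\kappa = \frac{1}{2}\log(\pi e/2) < 0.726$. For every $X$ and
  $G$ as in~(\ref{model}),
  \[
    \max\left\{ p\log 2, \; \tfrac{1}{2}H(X) - \kappa p \right\}
    \le C(X) \le R(X) \le H(X) + p \, .
  \]
\end{theorem}

The lower bound is the substantive part. Its proof sets aside the
statistic $X^\top Y$ and works with a linear statistic built from
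rescaled rows, in the manner of Barthe (1998) and Forster (2002). The
mean of that statistic sweeps out the same zonotope whatever the scales
of the covariates and whatever the link function. The volume of the
zonotope is bounded below as in Ball (1991). The upper bound is a
design-specific version of the known worst-case bound, obtained by the
familiar device of counting cells in an arrangement of hyperplanes.

Two consequences are immediate.

\begin{corollary}
  \label{twice}
  For every design and link function, $R(X) \le 2C(X) + 2.46p$.
\end{corollary}

\begin{corollary}
  \label{region}
  For $0 < \delta < 1$, the set of all $\beta$ such that
  \[
    \log \sup_{\beta'} f_{\beta'}(Y) - \log f_\beta(Y) \le H(X) + p + \log(1/\delta)
  \]
  is a confidence region with coverage at least $1 - \delta$.
\end{corollary}

Corollary~\ref{region} follows from Markov's inequality, because the
likelihood ratio has expectation $e^{R(X)}$. Its threshold replaces the
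worst-case term $p\log(en/p)$ by $H(X) + p$, which is never larger.

\subsection{Jeffreys volume}

\begin{theorem}
  \label{th:volume}
  For every $X$ and $G$ as in~(\ref{model}),
  $\pi^p b(X)^{1/2} \le J(X) \le \pi^p b(X)$, and
  \[
    \tfrac{1}{2}H(X) + p\log\pi \le \log J(X) \le H(X) + p + p\log\pi \, .
  \]
\end{theorem}

The upper bound in terms of $b(X)$ comes from the Cauchy--Binet
argument of Ibrahim \& Laud (1991) and Dowty (2014). Both designs in
Example~\ref{blocks} have $H = p\log K$, and they have the same bases.
Hence the coefficients $1/2$ and $1$ in Theorems~\ref{th:regret}
and~\ref{th:volume} cannot be improved by any bound that depends on $X$
only through its bases.

\subsection{Computation}

The maximum in~(\ref{entropy}) has a closed form. Let $r(F)$ be the
rank of the rows indexed by $F$. Starting from $F_0 = \emptyset$, let
$F_j$ be the largest proper superset $F$ of $F_{j-1}$ that minimizes
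$\{r(F) - r(F_{j-1})\}/|F \setminus F_{j-1}|$, and continue until all
rows have been used. With $n_j = |F_j \setminus F_{j-1}|$ and
$p_j = r(F_j) - r(F_{j-1})$,
\begin{equation}
  \label{closed}
  H(X) = \sum_j p_j \log(n_j/p_j) \, .
\end{equation}
The sets $F_j$ form the decomposition of Fujishige (1980). For rational
$X$ they are found in polynomial time by submodular minimization
(Gr\"otschel et al., 1988).

\begin{corollary}
  \label{algorithm}
  For rational $X$, numbers $A$ and $A'$ satisfying
  \[
    A \le C(X) \le R(X) \le 2A + 2.46p \le 5.6A \, , \qquad
    A' \le \log J(X) \le 2A'
  \]
  can be computed, to any required precision, in deterministic
  polynomial time.
\end{corollary}

Here $A$ and $A'$ are the lower bounds in Theorems~\ref{th:regret}
and~\ref{th:volume}; the inequality $\log J \le 2A'$ uses
$\log\pi > 1$. The ratio for $C$ and $R$ tends to $2$ as $H(X)/p$
grows.

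\section{Hardness}
\label{hard}

\subsection{Preamble}

In this section $G$ is logistic. Example~\ref{blocks} shows that a
parameter which enters $K$ observations can contribute anything from
$\frac{1}{2}\log K$ to $\log K$. The construction below makes the
contribution of one parameter depend on the values of others, so that
finding the dominant part of the parameter space becomes a
combinatorial problem.

\subsection{Designs from graphs}

Let $\Gamma$ be a simple graph with $N$ vertices, $M$ edges and maximum
degree at most three, and let $K \ge 3$ be an integer. The design
$X_{\Gamma, K}$ has a parameter $\alpha_v$ for each vertex $v$, and a
parameter $\gamma_e$ for each edge $e$. Each vertex and each edge has
$K$ observations, with linear predictors
\begin{equation}
  \label{design}
  \eta_{vk} = K^3\alpha_v \, , \qquad
  \eta_{ek} = \gamma_e + k u_e \quad (k = 1, \ldots, K) \, ,
\end{equation}
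where $u_e = \alpha_v + \alpha_{v'}$ for $e = \{v, v'\}$. Thus
$p = N + M$ and $n = Kp$. The model matrix has full rank, its entries
are integers between $0$ and $K^3$, and each row has at most three
nonzero entries.

\begin{theorem}
  \label{th:graph}
  Let $\iota(\Gamma)$ be the largest size of an independent set of
  vertices in $\Gamma$. There is an absolute constant $c$ such that,
  when $\Lambda$ is any one of $C$, $R$ and $\log J$,
  \[
    \left| \Lambda(X_{\Gamma, K}) - \left\{ M + \tfrac{1}{2}\iota(\Gamma) \right\}\log K \right|
    \le c\, p \log\log K \, .
  \]
\end{theorem}

The formula reflects a trade-off. A vertex contributes
$\frac{1}{2}\log K$ if $\alpha_v$ is close to zero, and almost nothing
otherwise, because its responses are then nearly certain. An edge
contributes $\log K$ if its $K$ linear predictors can be spread apart,
and only $\frac{1}{2}\log K$ if both of its endpoints are close to
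zero. The best set of vertices to hold near zero is therefore a largest
independent set.

\subsection{Inapproximability}

\begin{theorem}
  \label{th:hard}
  There are absolute constants $\varepsilon > 0$ and $K_0$ with the
  following property. For each fixed $K \ge K_0$, and when $\Lambda$ is
  any one of $C$, $R$ and $\log J$, it is NP-hard to approximate
  $\Lambda(X)$ within an additive error of $\varepsilon p\log(n/p)$, or
  within a factor of $1 + \varepsilon/2$. This is so even for logistic
  regressions with $n = Kp$, integer covariates between $0$ and $K^3$,
  and at most three nonzero covariates per observation. The same holds
  with $K = \lceil p^a \rceil$, for any fixed $a > 0$.
\end{theorem}

In particular, the normalizing constants of the Jeffreys prior and of
$m^*$ cannot be approximated in polynomial time even within the
exponentially large factor $(n/p)^{\varepsilon p}$, unless
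${\rm P} = {\rm NP}$. A randomized algorithm with the same accuracy,
such as one based on Markov chain Monte Carlo, would imply
${\rm NP} \subseteq {\rm BPP}$. The obstruction extends to prediction.

\begin{corollary}
  \label{predict}
  There is an absolute constant $\delta > 0$ such that, unless
  ${\rm P} = {\rm NP}$, the predictive probabilities
  $m^*(y_i \mid y_1, \ldots, y_{i-1})$ for logistic regression cannot
  be approximated in polynomial time within a factor of $e^\delta$.
\end{corollary}

\section{Illustrations}

Table~\ref{examples} gives $H(X)$ for some standard designs. In the
first three rows the vector with all components $p/n$ belongs to
$\mathcal{P}$, by symmetry, and so $H$ takes its largest possible
value. The last two rows follow from~(\ref{closed}).

\begin{table}[h]
  \caption{The entropy $H(X)$ for some standard designs.}
  \label{examples}
  \centering
  \begin{tabular}{ll}
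    \toprule
    Design & $H(X)$ \\
    \midrule
    Every $p$ rows linearly independent & $p\log(n/p)$ \\
    $K$ replicates of a saturated design & $p\log K$ \\
    Bradley--Terry, $K$ round-robins of $p + 1$ players & $p\log\{K(p+1)/2\}$ \\
    One factor, with group sizes $n_1, \ldots, n_p$ & $\sum_j \log n_j$ \\
    First design, with $s < p$ columns replaced by & \\
    \quad indicators of distinct single observations & $(p-s)\log\{(n-s)/(p-s)\}$ \\
    \bottomrule
  \end{tabular}
\end{table}

The last two rows show that $H(X)$ discounts parameters that are
informed by few observations, which a penalty based only on $n$ and $p$
cannot do. More generally, if the rows of $X$ can be split into $K$
bases, then $H(X) = p\log K$. Theorem~\ref{th:regret} then gives
$C(X) \ge (p/2)\log K - \kappa p$, however ill-conditioned the design
may be. Among all such designs, replication of a single basis therefore
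has the least redundancy and the least regret, up to $O(p)$.

\section{Concluding remarks}

The results place all three measures in the same approximation class.
They do not identify the best ratio achievable in polynomial time,
which for designs with large $H(X)/p$ lies somewhere between
$1 + \varepsilon/2$ and $2$. No attempt has been made to optimize
$\varepsilon$. By Example~\ref{blocks}, an algorithm with ratio below
$2$ would have to use the magnitudes of the covariates as well as their
linear dependences.

Theorem~\ref{th:hard} has been proved only for the logistic link, and
it is a worst-case statement. It leaves open the possibility of
accurate algorithms for restricted classes of designs, such as those of
Bradley--Terry models.

\section*{References}

\begingroup
\small
\setlength{\parindent}{-1em}
\setlength{\leftskip}{1em}

Alimonti, P. \& Kann, V. (2000). Some APX-completeness results for cubic graphs. \textit{Theor. Comput. Sci.} \textbf{237}, 123--134.

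Anari, N., Oveis Gharan, S. \& Vinzant, C. (2021). Log-concave polynomials, I: entropy and a deterministic approximation algorithm for counting bases of matroids. \textit{Duke Math. J.} \textbf{170}, 3459--3504.

Arora, S., Lund, C., Motwani, R., Sudan, M. \& Szegedy, M. (1998). Proof verification and the hardness of approximation problems. \textit{J. ACM} \textbf{45}, 501--555.

Ball, K. (1991). Shadows of convex bodies. \textit{Trans. Am. Math. Soc.} \textbf{327}, 891--901.

Barndorff-Nielsen, O. E. (1978). \textit{Information and Exponential Families in Statistical Theory}. Wiley.

Barthe, F. (1998). On a reverse form of the Brascamp--Lieb inequality. \textit{Invent. Math.} \textbf{134}, 335--361.

Chardon, H., Pathak, R. \& Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

Chen, M.-H., Ibrahim, J. G. \& Kim, S. (2008). Properties and implementation of Jeffreys's prior in binomial regression models. \textit{J. Am. Statist. Assoc.} \textbf{103}, 1659--1664.

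Clarke, B. S. \& Barron, A. R. (1994). Jeffreys' prior is asymptotically least favorable under entropy risk. \textit{J. Statist. Plan. Infer.} \textbf{41}, 37--60.

Dowty, J. G. (2014). Volumes of logistic regression models with applications to model selection. arXiv:1408.0881.

Forster, J. (2002). A linear lower bound on the unbounded error probabilistic communication complexity. \textit{J. Comput. Syst. Sci.} \textbf{65}, 612--625.

Fujishige, S. (1980). Lexicographically optimal base of a polymatroid with respect to a weight vector. \textit{Math. Oper. Res.} \textbf{5}, 186--196.

Gr\"otschel, M., Lov\'asz, L. \& Schrijver, A. (1988). \textit{Geometric Algorithms and Combinatorial Optimization}. Springer.

Gr\"unwald, P. D. (2007). \textit{The Minimum Description Length Principle}. MIT Press.

Haussler, D. (1997). A general minimax result for relative entropy. \textit{IEEE Trans. Info. Theory} \textbf{43}, 1276--1280.

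Ibrahim, J. G. \& Laud, P. W. (1991). On Bayesian analysis of generalized linear models using Jeffreys's prior. \textit{J. Am. Statist. Assoc.} \textbf{86}, 981--986.

Jacquet, P., Shamir, G. I. \& Szpankowski, W. (2021). Precise minimax regret for logistic regression with categorical feature values. In \textit{Algorithmic Learning Theory}, PMLR \textbf{132}.

Kontkanen, P. \& Myllym\"aki, P. (2007). A linear-time algorithm for computing the multinomial stochastic complexity. \textit{Info. Process. Lett.} \textbf{103}, 227--233.

Qian, J., Rakhlin, A. \& Zhivotovskiy, N. (2024). Refined risk bounds for unbounded losses via transductive priors. arXiv:2410.21621.

Rissanen, J. (1996). Fisher information and stochastic complexity. \textit{IEEE Trans. Info. Theory} \textbf{42}, 40--47.

Shephard, G. C. (1974). Combinatorial properties of associated zonotopes. \textit{Can. J. Math.} \textbf{26}, 302--321.

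Shtarkov, Y. M. (1987). Universal sequential coding of single messages. \textit{Probl. Info. Transm.} \textbf{23}, 175--186.

Willems, F. M. J., Shtarkov, Y. M. \& Tjalkens, T. J. (1995). The context-tree weighting method: basic properties. \textit{IEEE Trans. Info. Theory} \textbf{41}, 653--664.

Zaslavsky, T. (1975). Facing up to arrangements: face-count formulas for partitions of space by hyperplanes. \textit{Mem. Am. Math. Soc.} \textbf{154}.

\endgroup

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary material}

The symbols $c, c_1, c_2, \ldots$ denote positive absolute constants.
For a family of distributions on a finite set, the \emph{Shtarkov sum}
is the sum over $y$ of the supremum of the probability of $y$. The
Shtarkov sum of a union of families is at most the sum of their
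Shtarkov sums. For $K$ independent Bernoulli variables with a common
probability, it is at most $2K^{1/2}$ (Willems et al., 1995).

\section{Proofs for Section~\ref{approx}}

\subsection{Two lemmas}

\begin{lemma}
  \label{scaling}
  Let $q$ be in the relative interior of $\mathcal{P}$. There are a
  positive diagonal matrix $D = \diag(d_1, \ldots, d_n)$ and a
  nonsingular matrix $L$ such that $U = DXL$ has $U^\top U = I_p$ and
  \begin{equation}
    \label{ball}
    \log \sum_B |\det U_B| \ge \frac{1}{2}\sum_i q_i\log(1/q_i) \, ,
  \end{equation}
  where the sum is over bases. Moreover, $\log b(X) \ge H(X)$.
\end{lemma}

\begin{proof}
  By the Cauchy--Binet formula,
  \[
    \log\left| X^\top \diag(e^{t_1}, \ldots, e^{t_n}) X \right|
    = \log \sum_B (\det X_B)^2 \exp\Big( \sum_{i \in B} t_i \Big) \, .
  \]
  This is the cumulant function of a finite measure whose support is
  the set of indicator vectors of bases. Its gradient therefore takes
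  every value in the relative interior of $\mathcal{P}$
  (Barndorff-Nielsen, 1978, Theorem~9.2). Choose $t$ at which the
  gradient is $q$, and put $d_i = e^{t_i/2}$ and
  $L = (X^\top D^2 X)^{-1/2}$. Then $U^\top U = I_p$. Differentiating
  the two sides of the display shows that the rows $u_i^\top$ of $U$
  have $\|u_i\|^2 = q_i$, and that $\nu(B) = (\det U_B)^2$ is a
  probability distribution on bases with $\nu(i \in B) = q_i$.

  Hadamard's inequality gives $\nu(B) \le \prod_{i \in B} q_i$, and so
  \[
    E_\nu\{-\log\nu(B)\} \ge \sum_i q_i\log(1/q_i) \, .
  \]
  Since $\sum_B |\det U_B| = E_\nu\{\nu(B)^{-1/2}\}$, (\ref{ball})
  follows from Jensen's inequality. The left side of the last display
  is at most $\log b(X)$. Taking the supremum over $q$ gives
  $\log b(X) \ge H(X)$.
\end{proof}

\begin{lemma}
  \label{independent}
  Let $b^*(X)$ be the number of subsets of $\{1, \ldots, n\}$,
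  including the empty set, that index linearly independent rows. Then
  $\log b(X) \le \log b^*(X) \le H(X) + p$.
\end{lemma}

\begin{proof}
  Choose one of those subsets uniformly at random, and extend it to a
  basis by some fixed rule. Let $q_i'$ and $q_i$ be the probabilities
  that $i$ belongs to the subset and to the basis, respectively. Then
  $q_i' \le q_i$ and $q \in \mathcal{P}$. The entropy of a
  Bernoulli$(z)$ variable is at most $z\log(e/z)$, which increases on
  $[0, 1]$. By subadditivity of entropy,
  $\log b^*(X) \le \sum_i q_i\log(e/q_i) \le H(X) + p$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:regret}}

\textit{Lower bounds.} Take $q$, $D$, $L$ and $U$ as in
Lemma~\ref{scaling}, and write $\beta = L\theta$, so that
$x_i^\top\beta = u_i^\top\theta/d_i$. The statistic $T = U^\top Y$ has
mean
\[
  \mu(\theta) = \sum_i u_i G(u_i^\top\theta/d_i) = \nabla\psi(\theta) \, ,
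  \qquad
  \psi(\theta) = \sum_i d_i \int_0^{u_i^\top\theta/d_i} G(\eta)\, d\eta \, .
\]
Let $Z = \{U^\top z : z \in [0, 1]^n\}$. This zonotope has volume
$\sum_B |\det U_B|$ (Shephard, 1974) and support function
$h(\theta) = \sum_i \max(u_i^\top\theta, 0)$.

The function $\psi$ is strictly convex, and
$\psi(s\theta)/s \to h(\theta)$ as $s \to \infty$. If $z$ is in the
interior of $Z$, then $h(\theta) > z^\top\theta$ for all
$\theta \ne 0$. Hence $\psi(\theta) - z^\top\theta$ has a unique
minimizer, and $\mu(\theta) = z$ there. Conversely, every value of
$\mu$ is interior to $Z$, because $0 < G < 1$. So $\mu$ is a continuous
bijection from $\R^p$ onto the interior of $Z$, and there is a prior
under which $V = \mu(\theta)$ is uniform on $Z$.

Under that prior,
$E\|T - V\|^2 \le \frac{1}{4}\sum_i \|u_i\|^2 = p/4$. The normal
distribution maximizes differential entropy subject to this constraint,
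so $V - T$ has differential entropy at most
$(p/2)\log(2\pi e/4) = \kappa p$. The conditional differential entropy
of $V$ given $T$ is no larger. Therefore
\[
  C(X) \ge I(V; T) \ge \log\vol(Z) - \kappa p
  \ge \frac{1}{2}\sum_i q_i\log(1/q_i) - \kappa p \, ,
\]
where $I$ denotes mutual information and the last step is~(\ref{ball}).
The supremum over $q$ gives $C(X) \ge H(X)/2 - \kappa p$.

Next, fix a basis $B$, and let $X_B\beta$ be uniform on $\{-s, s\}^p$.
As $s \to \infty$, the responses in $B$ identify $\beta$ with
probability tending to one. Hence $C(X) \ge p\log 2$.

\textit{Upper bound.} Let $\xi_1, \ldots, \xi_n$ be independent with
distribution function $G$. The response $Y_i$ can be represented as the
indicator of $\xi_i < x_i^\top\beta$. Each open cell of the arrangement
of hyperplanes $\{\beta : x_i^\top\beta = \xi_i\}$ determines one
response vector; let $\mathcal{Y}(\xi)$ be the set of vectors that
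arise in this way. Any fixed $\beta$ lies in an open cell with
probability one, so $f_\beta(y) \le \pr\{y \in \mathcal{Y}(\xi)\}$ for
all $\beta$ and $y$. Thus $e^{R(X)} \le E|\mathcal{Y}(\xi)|$.

By the theorem of Zaslavsky (1975), the number of cells is
$\sum_F (-1)^{|F| - r(F)}$, where the sum is over the sets $F$ of
hyperplanes that have nonempty intersection. With probability one,
those are exactly the sets that index linearly independent rows. So
$e^{R(X)} \le b^*(X)$, and Lemma~\ref{independent} completes the proof.
\hfill$\square$

\subsection{Proof of Theorem~\ref{th:volume}}

For each basis $B$, put
$\phi_B(\beta) = |\det X_B| \prod_{i \in B}
\omega(x_i^\top\beta)^{1/2}$. The substitution $z = G(\eta)$ shows that
$\int \omega(\eta)^{1/2} d\eta = \int_0^1 \{z(1-z)\}^{-1/2} dz = \pi$,
and so $\int \phi_B(\beta)\, d\beta = \pi^p$. By the Cauchy--Binet
formula, $|X^\top W(\beta)X| = \sum_B \phi_B(\beta)^2$. Now integrate
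the inequalities
\[
  b(X)^{-1/2} \sum_B \phi_B \le \Big( \sum_B \phi_B^2 \Big)^{1/2} \le \sum_B \phi_B \, .
\]
This gives the first assertion. The second follows from
Lemmas~\ref{scaling} and~\ref{independent}. \hfill$\square$

\subsection{Proof of formula~(\ref{closed})}

Let $q_i^* = p_j/n_j$ for $i \in F_j \setminus F_{j-1}$. Fujishige
(1980) shows that $q^* \in \mathcal{P}$, and that the ratios $p_j/n_j$
increase with $j$. They are positive because $X$ has no zero row. For
$q \in \mathcal{P}$, put $\Delta_j = \sum_{i \in F_j}(q_i - q_i^*)$.
Then $\Delta_j \le 0$, because $\sum_{i \in F_j} q_i^* = r(F_j)$, and
$\Delta_j = 0$ for the last $j$. The derivative $\lambda_j$ of
$z\log(1/z)$ at $p_j/n_j$ decreases with $j$. By concavity and
summation by parts, the objective in~(\ref{entropy}) at $q$, minus its
value at $q^*$, is at most
$\sum_j (\lambda_j - \lambda_{j+1})\Delta_j \le 0$, where the sum omits
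the last $j$. \hfill$\square$

\subsection{Details for Example~\ref{blocks}}
\label{pf:example}

All three measures are additive over the $p$ blocks, so take $p = 1$;
then $H = \log K$. For the first design, $J = \pi K^{1/2}$ and
$R \le \log(2K^{1/2})$, while Theorem~\ref{th:regret} supplies the
lower bound on $C$.

For the second design, the upper bounds come from
Theorems~\ref{th:regret} and~\ref{th:volume}. Integrating over the
disjoint ranges $t^{-k-1/2} < |\beta| < t^{-k+1/2}$, and keeping only
observation $k$ in the $k$th range, gives $\liminf J \ge \pi K$ as
$t \to \infty$. For $C$, let $\beta = t^{-k-1/2}$ with $k$ uniform on
$\{1, \ldots, K\}$. In the limit, $Y$ consists of $k$ fair coin tosses
followed by ones. Let $\hat{k}$ be the position of the last zero, or
$0$ if there is none. Then $k - \hat{k}$ is a nonnegative integer with
mean at most one, and so has entropy at most $2\log 2$. Hence
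$\liminf C \ge \log K - 2\log 2$.

\section{Proofs for Section~\ref{hard}}

From here on $G$ is logistic and $K \ge 3$. We use the elementary
bounds $\omega(\eta) \le e^{-|\eta|}$ and
$\omega(\eta + \delta) \le e^{|\delta|}\omega(\eta)$.

\subsection{A single edge}

\begin{lemma}
  \label{edge}
  Consider the logistic regression with $\eta_k = \gamma + ku$
  $(k = 1, \ldots, K)$ and $(\gamma, u) \in \R^2$.
  \begin{itemize}
  \item[i)] Its Shtarkov sum is at most $cK(\log K)^3$.
  \item[ii)] Its Jeffreys volume is at most $cK\log K$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For i), the symmetry $y \mapsto 1 - y$ allows us to assume $u \ge 0$,
  at the cost of a factor of two. Put $\lambda = \log K$. The set
  $S = \{k : |\eta_k| \le \lambda\}$ is an interval of integers; let
  $\ell = |S|$. If $\eta_k < -\lambda$, then the probability of $y_k$
  is at most $K^{-y_k}$. If $\eta_k > \lambda$, it is at most
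  $K^{-(1 - y_k)}$. For any fixed set of such observations with fixed
  signs, the product of these bounds, summed over their responses, is
  at most $(1 + 1/K)^K \le e$.

  Suppose that $\ell \le 1$. Then, for some $j$, we have
  $\eta_k < -\lambda$ for all $k < j$ and $\eta_k > \lambda$ for all
  $k > j$. The parameter values of this kind therefore have Shtarkov
  sum at most $2eK$.

  Suppose that $\ell \ge 2$, and let $\rho$ be the power of two with
  $\ell \le \rho < 2\ell$. Then $S$ is contained in a window
  $\{k : (j-1)\rho < k \le (j+1)\rho\} \cap \{1, \ldots, K\}$, for some
  $j \le \lceil K/\rho \rceil$. To the left of the window
  $\eta_k < -\lambda$, and to the right $\eta_k > \lambda$. Since
  $(\ell - 1)u \le 2\lambda$, we have $\rho u \le 8\lambda$. If $k_0$
  is the first index in the window, then throughout the window
  \[
    \eta_k = a + s(k - k_0)/(2\rho) \, , \qquad
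    |a| \le 17\lambda \, , \quad 0 \le s \le 16\lambda \, .
  \]
  Cover this rectangle of values $(a, s)$ by at most
  $c_1\lambda^2\rho$ squares of side $\rho^{-1/2}$.

  Within one square, write $\eta_k = \eta_k^0 + \delta_k$, where
  $\eta^0$ corresponds to the centre. Then
  $|\delta_k| \le \rho^{-1/2}$, and so $\sum_k \delta_k^2 \le 2$. By
  concavity, the log-likelihood of the window exceeds its value at the
  centre by at most $\sum_k \delta_k\{y_k - G(\eta_k^0)\}$. That bound
  is linear in $(a, s)$, and so is largest at one of the four corners.
  By Hoeffding's lemma, applied under the distribution at the centre,
  the Shtarkov sum of the square is at most $4e^{1/4}$.

  Each window thus contributes at most $c_2\lambda^2\rho$, including
  the factor $e$ for the observations outside it. There are at most
  $3K/\rho$ windows for each $\rho$, and at most $2 + \log_2 K$ values
  of $\rho$. This proves i).

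  For ii), the determinant of the information matrix is
  $\sum_{j < k} \omega(\eta_j)\omega(\eta_k)(k - j)^2$. Classify the
  pairs $(j, k)$ by the power of two $\rho$ with
  $\rho \le k - j < 2\rho$, and by the integer $i$ with
  $(i - 1)\rho < j \le i\rho$. Each class contains at most $\rho^2$
  pairs. Put $\eta^0 = \gamma + i\rho u$. For a pair in the class,
  $\rho|u| \le |\eta_j| + |\eta_k|$ and
  $|\eta^0| \le |\eta_j| + \rho|u|$, and hence
  $|\eta^0| + \rho|u| \le 3(|\eta_j| + |\eta_k|)$. The square root of
  the sum over the class is therefore at most
  \[
    2\rho^2 \exp\{-(|\eta^0| + \rho|u|)/6\} \, ,
  \]
  whose integral over $(\gamma, u)$ is $288\rho$. There are at most
  $2K/\rho$ classes for each $\rho$, and at most $1 + \log_2 K$ values
  of $\rho$. Subadditivity of the square root gives ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:graph}}

Write $\iota = \iota(\Gamma)$. For a set $Q$ of vertices, let $m(Q)$ be
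the number of edges with both endpoints in $Q$. Deleting one endpoint
of each such edge leaves an independent set, so
\begin{equation}
  \label{deletion}
  |Q| - m(Q) \le \iota \, .
\end{equation}
Because $C \le R$, it is enough to bound $R$ from above, $C$ from
below, and $J$ on both sides.

\medskip
\textit{Upper bound for $R$.} Partition the parameter space according
to the set $Q = \{v : |\alpha_v| \le K^{-2}\}$. The likelihood is a
product of blocks, one for each vertex and one for each edge. On each
part of the partition, the Shtarkov sum is at most the product of the
Shtarkov sums of the blocks, which are bounded as follows.
\begin{itemize}
\item A vertex in $Q$ contributes at most $2K^{1/2}$.
\item A vertex outside $Q$ has $|\eta_{vk}| > K$. Allowing for the two
  signs, it contributes at most $2(1 + e^{-K})^K \le 4$.
\item An edge inside $Q$ has $|ku_e| \le 2/K$ for every $k$. The
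  log-likelihood has derivative at most one in absolute value with
  respect to each linear predictor, so setting $u_e$ to zero changes
  the likelihood of the block by a factor of at most $e^2$. The edge
  contributes at most $2e^2K^{1/2}$.
\item Any other edge contributes at most $cK(\log K)^3$, by
  Lemma~\ref{edge}\,i).
\end{itemize}
The total power of $K$ is $M + \{|Q| - m(Q)\}/2$. Summing over the
$2^N$ sets $Q$ and using~(\ref{deletion}), we obtain
\[
  R(X_{\Gamma, K}) \le (M + \iota/2)\log K + 3M\log\log K + c_3 p \, .
\]

\medskip
\textit{Lower bound for $C$.} Let $Q$ be an independent set of size
$\iota$. By Theorem~\ref{th:regret} with $p = 1$, there is a prior for
$\alpha_v$ under which the $K$ responses at $v$ carry mutual
information at least $\frac{1}{2}\log K - 1$. Draw $\alpha_v$ from it
for each $v \in Q$, and set $\alpha_v = s$ for $v \notin Q$. For each
edge, draw $j_e$ uniformly from $\{0, \ldots, K\}$ and set
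$\gamma_e = -(j_e + \frac{1}{2})u_e$. All draws are independent.

Every edge has an endpoint outside $Q$, so $u_e \to \infty$ as
$s \to \infty$. In the limit, the response $Y_{ek}$ is the indicator of
$k > j_e$, and the responses at vertices outside $Q$ all equal one. The
sample space is finite, so the mutual information converges to its
value for this limiting model, by bounded convergence. Hence
\[
  C(X_{\Gamma, K}) \ge M\log(K + 1) + \iota\left( \tfrac{1}{2}\log K - 1 \right) \, .
\]

\medskip
\textit{An expansion for $J$.} Put
\[
  D_v = K^7\omega(K^3\alpha_v) \, , \qquad
  a_e = \sum_k \omega(\eta_{ek}) \, , \qquad
  s_e = \sum_k \omega(\eta_{ek})(k - \bar{k}_e)^2 \, ,
\]
where $\bar{k}_e = \sum_k k\,\omega(\eta_{ek})/a_e$. The product
$a_e s_e$ is the information determinant of the model in
Lemma~\ref{edge}, evaluated at $(\gamma_e, u_e)$. The Fisher
information for~(\ref{design}) is the quadratic form
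\[
  \sum_v D_v\, d\alpha_v^2 + \sum_e a_e (d\gamma_e + \bar{k}_e\, du_e)^2 + \sum_e s_e\, du_e^2 \, .
\]
By the Cauchy--Binet formula, its determinant is
\[
  \sum_{(Q, F)} \Delta(Q, F)^2 \prod_{v \in Q} D_v \prod_{e \in F} a_e s_e \prod_{e \notin F} a_e \, .
\]
Here $Q$ is a set of vertices, $F$ is a set of edges,
$|Q| + |F| = N$, and $\Delta(Q, F)$ is the determinant of the linear
map that takes $\alpha$ to $\{(\alpha_v)_{v \in Q}, (u_e)_{e \in F}\}$.
If $\Delta(Q, F) \ne 0$, then no edge of $F$ lies inside $Q$.

Let $J(Q, F)$ be the integral of the square root of the term indexed by
$(Q, F)$. There are at most $2^p$ terms, so
\begin{equation}
  \label{terms}
  \max_{(Q, F)} J(Q, F) \le J(X_{\Gamma, K}) \le 2^p \max_{(Q, F)} J(Q, F) \, .
\end{equation}
For a nonzero term we use $(\alpha_v)_{v \in Q}$, $(u_e)_{e \in F}$ and
$\gamma$ as the variables of integration. This absorbs the factor
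$|\Delta(Q, F)|$.

\medskip
\textit{Upper bound for $J$.} For $e \notin F$, integrate over
$\gamma_e$ first. Subadditivity of the square root, and the bound
$a_e \le K\omega(\gamma_e)\exp(K|u_e|)$, give respectively
\[
  \int a_e^{1/2}\, d\gamma_e \le \pi K \, , \qquad
  \int a_e^{1/2}\, d\gamma_e \le \pi K^{1/2}\exp(K|u_e|/2) \, .
\]
Use the second bound for the $m(Q)$ edges inside $Q$, and the first for
the other edges outside $F$. Because all degrees are at most three, the
exponential factors have product at most
$\prod_{v \in Q}\exp(3K|\alpha_v|/2)$.

The remaining integral now factorizes. Each $v \in Q$ contributes
\[
  \int D_v^{1/2} \exp(3K|\alpha_v|/2)\, d\alpha_v
  \le K^{1/2} \int \exp\left( -\frac{|\eta|}{2} + \frac{3|\eta|}{2K^2} \right) d\eta
  \le 16K^{1/2} \, ,
\]
and each $e \in F$ contributes at most $cK\log K$, by
Lemma~\ref{edge}\,ii). The total power of $K$ is again
$M + \{|Q| - m(Q)\}/2$. By~(\ref{deletion}) and~(\ref{terms}),
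\[
  \log J(X_{\Gamma, K}) \le (M + \iota/2)\log K + M\log\log K + c_4 p \, .
\]

\medskip
\textit{Lower bound for $J$.} Let $Q$ be an independent set of size
$\iota$. Each vertex outside $Q$ has a neighbour in $Q$. Choose one
connecting edge for each such vertex, and let $F$ be the set of chosen
edges. These edges are distinct, and $|\Delta(Q, F)| = 1$.

Restrict the integral $J(Q, F)$ to the region where
$|\alpha_v| \le K^{-3}$ for $v \in Q$, where $1 \le u_e \le 2$ for
$e \in F$, and where $u_e \le -\gamma_e \le Ku_e$ for every edge. In
that region $7/8 \le \alpha_v \le 17/8$ for $v \notin Q$, and so
$3/4 \le u_e \le 5$ for every edge. For each edge there is therefore a
$k < K$ with $-5 \le \eta_{ek} \le 0 \le \eta_{e,k+1} \le 5$. It
follows that $a_e \ge \omega(5)$ and $a_e s_e \ge \omega(5)^2$.

Each $\gamma_e$ ranges over an interval of length
$(K - 1)u_e \ge K/2$, so every edge contributes at least $c_5K$. Each
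$v \in Q$ contributes
$K^{1/2}\int_{-1}^1 \omega(\eta)^{1/2} d\eta$. By~(\ref{terms}),
\[
  \log J(X_{\Gamma, K}) \ge (M + \iota/2)\log K - c_6 p \, .
\]
Since $\log\log K \ge \log\log 3 > 0$, the four bounds together prove
the theorem. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:hard}}

There is a constant $\delta_0 \in (0, 1)$ such that it is NP-hard to
estimate the independence number of a graph of maximum degree three
with relative error at most $\delta_0$ (Arora et al., 1998; Alimonti \&
Kann, 2000). For such a graph, $\iota(\Gamma) \ge N/4$ and
$p \le 5N/2$, so that $p \le 10\iota(\Gamma)$.

Put $\varepsilon = \delta_0/40$. With $c$ as in Theorem~\ref{th:graph},
choose $K_0 \ge 3$ so that $c\log\log K \le \varepsilon\log K$ for all
$K \ge K_0$. The matrix $X_{\Gamma, K}$ can be written down in
polynomial time, and it has $n/p = K$. If $\hat\Lambda$ is within
$\varepsilon p\log K$ of $\Lambda(X_{\Gamma, K})$, then
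Theorem~\ref{th:graph} gives
\[
  \left| 2\left( \hat\Lambda/\log K - M \right) - \iota(\Gamma) \right|
  \le 4\varepsilon p \le \delta_0\,\iota(\Gamma) \, .
\]
This proves hardness for the additive error. The same theorem shows
that $0 < \Lambda(X_{\Gamma, K}) \le 2p\log K$, so an approximation
within a factor of $1 + \varepsilon/2$ has additive error at most
$\varepsilon p\log K$.

When $K = \lceil p^a \rceil$ the construction still takes polynomial
time, and $K \ge K_0$ for all but finitely many graphs.
\hfill$\square$

\subsection{Proof of Corollary~\ref{predict}}

Fix an integer $K \ge K_0$, and put $\delta = \varepsilon(\log K)/K$.
The rows of $X_{\Gamma, K}$ are nonnegative and nonzero, so the
response vector $y = (1, \ldots, 1)^\top$ has
$\sup_\beta f_\beta(y) = 1$. For that vector,
\[
  R(X_{\Gamma, K}) = -\log m^*(y) = -\sum_{i = 1}^n \log m^*(y_i \mid y_1, \ldots, y_{i-1}) \, .
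\]
Approximating each predictive probability within a factor of $e^\delta$
would determine $R(X_{\Gamma, K})$ within
$n\delta = \varepsilon p\log K$, which is NP-hard by
Theorem~\ref{th:hard}. \hfill$\square$

\end{document}
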